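# Boundary $q$-characters and overlaps of Bethe vectors for split quantum affine symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-character of a module over a quantum loop algebra determines the eigenvalues of its transfer matrix. We prove a boundary counterpart of this fact for the split quantum affine symmetric pairs of all untwisted types. A finite-dimensional module $M$ over the coideal subalgebra gives rise to integrable matrix product states of periodic spin chains. We show that the overlap of such a state with a non-degenerate on-shell Bethe vector vanishes unless the set of Bethe roots is stable under inversion. In that case the overlap is a Gaudin-type determinant, independent of $M$, multiplied by an evaluation of the boundary $q$-character of $M$. Roots fixed by the inversion lead to a refinement of this character.

## 1. Introduction

### 1.1. Boundary $q$-characters

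Let $\mathfrak g$ be a simple Lie algebra and $\mathbf U=U_q(L\mathfrak g)$. The trace of the universal $R$-matrix over a finite-dimensional $\mathbf U$-module $X$ is a transfer matrix. Frenkel and Reshetikhin [FR] introduced the $q$-character $\chi_q(X)$ and conjectured that the eigenvalues of this transfer matrix arise from $\chi_q(X)$ by a substitution involving the Bethe roots. Frenkel and Hernandez [FH] proved the conjecture.

Let $\mathbf U^\imath\subset\mathbf U$ be the split quantum symmetric pair coideal subalgebra. Its Drinfeld-type presentation [LW, Z1] contains commuting series $\grave\Theta_i(z)$. Li and Przeździecki [Pr, LP1] used their spectrum to define the boundary $q$-character $\chi_q^\imath(M)$ of a $\mathbf U^\imath$-module, and computed it for the evaluation modules of type $\mathsf{AI}$ [LP2]. They raised the problem of relating it to $K$-matrices, and suggested that it needs a refinement. Appel, Li, Przeździecki and Vlaar [ALPV] have since realized boundary $q$-characters as traces of abelian $K$-matrices.

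Our aim is to find the boundary version of the Frenkel–Reshetikhin formula, that is, to determine what $\chi_q^\imath(M)$ computes in a spin chain.

### 1.2. Matrix product states

A $K$-matrix for $M$ can be viewed as a homomorphism of $\mathbf U^\imath$-modules
$$\Phi\colon M\otimes W\to M,$$
where $W$ is a $\mathbf U$-module. Its trace over $M$ is a linear form on $W$. Such forms are known as *integrable matrix product states* [PPV]. Their values on Bethe vectors, called *overlaps*, govern quantum quenches and one-point functions in defect conformal field theory [LKZ].

Overlaps have repeatedly been found to factorize into a determinant and a prefactor depending on the state. For the XXZ chain see [BDWC, Po, GP], and for the connection with twisted Yangians see [LGKLP]. The closest result to ours is due to Gombor [G1, G2]. He expressed the prefactor through commuting operators extracted from the $K$-matrix, derived the resulting formula for rational $\mathfrak{gl}_N$ chains, and proposed it for rational orthogonal and symplectic chains. We know of no earlier proof of such a formula for trigonometric chains of higher rank, or for general Lie types.

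### 1.3. Structure and main results

Our main result is Theorem 5.1. It holds for every $\mathfrak g$, all finite-dimensional $M$ and $W$, and every $\Phi$. Let $\mathbb B(\mathbf u)$ be the Bethe vector built on a highest vector $v_0\in W$ from an admissible solution $\mathbf u$ of the Bethe equations. Its overlap vanishes unless $\mathbf u$ is stable under inversion. If $\mathbf u$ consists of pairs $z_p,z_p^{-1}$ of colours $i_p$, then
$$\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u))=\Big(\sum_\gamma \operatorname{Tr}_{M_\gamma}\Phi(v_0)\prod_p\gamma_{i_p}(z_p)\Big)\prod_p\frac{(q_{i_p}-q_{i_p}^{-1})(1-z_p^2)}{1-q_{i_p}^2z_p^2}\;\det G^+ .$$
Here $\gamma$ runs over the monomials of $\chi^\imath_q(M)$, and $G^+$ is the even block of the Gaudin matrix.

For simple $M$ and generic inhomogeneities, the sum is proportional to $\chi_q^\imath(M)$ under the Frenkel–Reshetikhin substitution (Corollary 6.1). The character formulae of [LP2] thereby become overlap formulae. A root equal to $\pm1$ inserts a further operator into the traces, which refines $\chi_q^\imath(M)$.

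Section 2 fixes conventions. In Section 3 we extract a triangular factor $\Xi^>$ from the quasi $K$-matrix. This step extends the product formula of [DK] and is related to the factorization expected in [ALPV]. In Section 4 we show that all off-shell overlaps are obtained from $\Phi(v_0)$ by a twisted conjugation with $\Xi^>$, and that the Bethe equations make the trace invariant under this conjugation. Hence only the poles of $\Xi^>$ contribute on shell. Section 5 computes these poles and sums their contributions by a recursion of the kind introduced by Korepin [Ko] and used for overlaps in [GP, G2]. Section 6 contains applications.

We do not treat non-split pairs, rational chains or singular solutions of the Bethe equations. Our Bethe vectors have a fixed algebraic normalization, and we do not divide by their norms.

## 2. Split quantum symmetric pairs

We work over $\mathbb C$. We take $q$ transcendental, for the sole purpose of quoting results proved over $\mathbb Q(q)$, and fix a logarithm of $q$. Modules over $\mathbf U$ and $\mathbf U^\imath$ are finite-dimensional, and those over $\mathbf U$ are of type 1.

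### 2.1. Quantum loop algebras

Let $\mathbb I_0$ and $\mathbb I=\mathbb I_0\cup\{0\}$ be the nodes of $\mathfrak g$ and $\widehat{\mathfrak g}$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, $q_{ij}=q^{(\alpha_i,\alpha_j)}$ and $\kappa_i=q_i-q_i^{-1}$. The algebra $\mathbf U$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in\mathbb I)$, with $K_\delta=1$ and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
*Degree* refers to the grading by the affine root lattice, and *weight* to its image in the finite root lattice. A weight is *positive* if it is a nonempty sum of simple roots. Infinite sums are formal sums of homogeneous terms.

Let $\sigma$ be the anti-involution fixing $E_i,F_i$ and inverting $K_i$. Let $\omega$ be the involution
$$\omega(E_i)=-q_iF_i,\qquad\omega(F_i)=-q_i^{-1}E_i,\qquad\omega(K_i)=K_i^{-1}.$$
Lusztig's automorphisms $T_i=T''_{i,1}$ commute with $\omega$ and satisfy $\sigma T_i\sigma=T_i^{-1}$.

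Let $\omega_i$ be the fundamental coweights and $o\colon\mathbb I_0\to\{\pm1\}$ an alternating sign function. The Drinfeld generators [Be] are
$$x^+_{i,r}=o(i)^rT_{\omega_i}^{-r}(E_i),\quad x^-_{i,r}=o(i)^rT_{\omega_i}^{r}(F_i),\quad \phi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\kappa_i\sum_{r>0}h_{i,\pm r}z^{\pm r}\Big).$$
We have $\omega(\phi_i^+(z))=\phi_i^-(z^{-1})$. Let $h^\vee_{i,\pm r}$ be the linear combinations of the $h_{j,\pm r}$ such that
$$[h^\vee_{i,\pm r},x^+_{j,s}]=\delta_{ij}x^+_{j,s\pm r}.$$
The coefficients are the same for both signs. Let $\mathbf N$ be the subalgebra generated by all $x^+_{i,r}$, and $\mathbf U^>$ the one generated by those with $r\ge0$.

On $\mathbf U^+=\langle E_i\rangle$ we use the skew derivations $\partial_i={}_ir$ and $\partial_i'=r_i$ of [Lus], which satisfy
$$\kappa_i[x,F_i]=\partial_i'(x)K_i-K_i^{-1}\partial_i(x),\qquad \partial_i(xy)=\partial_i(x)y+K_ixK_i^{-1}\partial_i(y).\tag{2.1}$$
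The kernel of $\partial_i$ is $\mathbf U^+\cap T_i^{-1}\mathbf U^+$, and the common kernel of the $\partial_i$ is $\mathbb C$. Lusztig's form satisfies $(E_ix,y)=q_i\kappa_i^{-1}(x,\partial_iy)$ and $(xE_i,y)=q_i\kappa_i^{-1}(x,\partial'_iy)$. We write $\mathsf r$ for the coproduct on $\mathbf U^+$ adjoint to multiplication.

### 2.2. Root vectors and the quasi $R$-matrix

Let $\xi=2\sum_i\omega_i$. Concatenating reduced expressions of the $\omega_i$ gives $T_\xi=T_{j_L}\cdots T_{j_1}$. Extend $j_1,j_2,\dots$ periodically and put $E_{(k)}=T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(E_{j_k})$. We use the following facts from [Lus, Ch. 38, 40], [Be], [BN] and [Da].

**(U1)** The degrees of the $E_{(k)}$ are the roots $\alpha+r\delta$ with $\alpha>0$ and $r\geq0$. The vectors of weight $\alpha_i$ are the $o(i)^rx^+_{i,r}$, in order of increasing $r$. The ordered monomials $\prod_kE_{(k)}^{n_k}$ form an orthogonal basis of $\mathbf U^>$, with squared norms $\prod_k(E_{j_k}^{n_k},E_{j_k}^{n_k})$.

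**(U2)** Let $\mathbf U^{\le}=\{x\in\mathbf U^+\mid T_{j_k}\cdots T_{j_1}(x)\in\mathbf U^+\text{ for all }k\}$. It contains the $h_{i,r}$ with $r>0$. Its elements of nonzero degree generate a left ideal $\mathfrak L\subset\mathbf U^+$, and $\mathbf U^+=\mathbf U^>\oplus\mathfrak L$ is an orthogonal decomposition.

**(U3)** The canonical element of the form factorizes as $C=C^>C^0C^<$. Here $C^>$ is the canonical element of $\mathbf U^>$, and $C^0=\exp\big(\sum_{i,r>0}\kappa_ih_{i,r}\otimes h^\vee_{i,r}\big)$. Both legs of $C^<-1$ lie in $\mathbf U^\le$ and have negative weight.

**(U4)** For $\psi_i(z)=K_i^{-1}\phi^+_i(z)$, the difference $\mathsf r(\psi_i(z))-\psi_i(z)\otimes\psi_i(z)$ has first leg of negative weight and second leg of positive weight.

The quasi $R$-matrix is $\mathsf R=(\omega\otimes\mathrm{id})(C)=\mathsf R^>\mathsf R^0\mathsf R^<$. Letting $\partial_i$ act on the last tensor factor, as we always do, we have
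$$\partial_i\mathsf R=-\kappa_i(F_i\otimes1)\mathsf R,\qquad \Delta(E_i)\mathsf R=\mathsf R(E_i\otimes1+K_i^{-1}\otimes E_i).\tag{2.2}$$
By [KT, EKP], $\Delta(x)\mathsf R^>=\mathsf R^>\Delta^D(x)$, where $\Delta^D$ is the Drinfeld coproduct. For $\Delta^D$ the $h_{i,r}$ are primitive, the $K_i$ are group-like, and
$$\Delta^D(x^+_{i,r})=x^+_{i,r}\otimes1+\sum_{s\ge0}\phi^-_{i,-s}\otimes x^+_{i,r+s}.\tag{2.3}$$

### 2.3. Braid group action

Let $\mathbf U^\imath$ be generated by $B_i=F_i-K_i^{-1}E_i$ $(i\in\mathbb I)$, so that $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. In the notation of [LW, LP2] this is the central reduction $\mathbb K_i=\mathfrak C=1$. The other central reductions are obtained by rescaling the generators.

By [LW, WZ, Z2], the extended affine braid group acts on $\mathbf U^\imath$ by automorphisms $\mathbf T_w$, and $\mathbf T_w(B_i)=B_j$ whenever $w\alpha_i=\alpha_j$. The anti-involution $\sigma^\imath$ fixing the $B_i$ satisfies $\sigma^\imath\mathbf T_i\sigma^\imath=\mathbf T_i^{-1}$. Moreover,
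$$\mathbf T_i^{-1}(b)\,\Upsilon_i=\Upsilon_i\,T_i^{-1}(b)\qquad(b\in\mathbf U^\imath),\tag{2.4}$$
where $\Upsilon_i\in\mathbb C[[E_i]]$ is the rank one quasi $K$-matrix.

### 2.4. The Lu–Wang presentation

By [LW, Z1], the elements $A_{i,r}=o(i)^r\mathbf T_{\omega_i}^{-r}(B_i)$ generate $\mathbf U^\imath$. There are commuting elements $H_{i,r}$ $(r>0)$, fixed by all $\mathbf T_{\omega_j}$, which generate a subalgebra $\mathcal H$. Set
$$\grave\Theta_i(z)=\frac{1-q_i^{-2}z^2}{1-z^2}\exp\Big(\kappa_i\sum_{r>0}H_{i,r}z^r\Big),\qquad P_i(z)=\sum_{m}P_{i,m}z^m=\frac{1-z^2}{\kappa_i(1-q_i^2z^2)}\,\grave\Theta_i(z),$$
with $P_{i,m}=0$ for $m<0$. Define $H^\vee_{i,r}$ by the same linear combination as $h^\vee_{i,r}$. We need two of the defining relations:
$$[H^\vee_{i,r},A_{j,s}]=\delta_{ij}(A_{j,s+r}-A_{j,s-r}),\tag{2.5}$$
$$(A_{i,r+1}A_{i,s}+P_{i,r-s+1})-q_i^2(A_{i,r}A_{i,s+1}+P_{i,r-s-1})+(r\leftrightarrow s)=0.\tag{2.6}$$
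Define a linear map $\mathbb C[\mathsf x,\mathsf y]\to\mathbf U^\imath$ by
$$\langle \mathsf x^r\mathsf y^s\rangle_i=A_{i,r}A_{i,s}+P_{i,r-s}.$$
Relation (2.6) says that it kills $(\mathsf x-q_i^2\mathsf y)f$ for every symmetric polynomial $f$. By the Drinfeld relations, so does the map $\mathsf x^r\mathsf y^s\mapsto x^+_{i,r}x^+_{i,s}$.

### 2.5. Boundary $q$-characters

A $\mathbf U^\imath$-module decomposes as $M=\bigoplus M_\gamma$, where $\grave\Theta_i(z)$ has generalized eigenvalue $\gamma_i(z)$ on $M_\gamma$. We identify monomials with the tuples $\gamma=(\gamma_i(z))_{i\in\mathbb I_0}$, so that
$$\chi_q^\imath(M)=\sum_\gamma\dim(M_\gamma)\,\gamma .$$
Let $\mathsf A_{i,b}$ be the simple $\ell$-root of [FR], whose $j$-th component is $\frac{q_{ij}-bz}{1-q_{ij}bz}$. Put
$$\mathbf A_{i,b}(z)=\mathsf A_{i,b}(z)\,\mathsf A_{i,b^{-1}}(z)^{-1}=\mathsf A_{i,b}(z)\,\mathsf A_{i,b}(z^{-1}).$$
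All relations among these tuples follow from $\mathbf A_{i,b}\mathbf A_{i,1/b}=1$ and $\mathbf A_{i,\pm1}=1$.

By (2.5) with $r=1$, the operators $A_{i,s}$ on $M$ satisfy a two-sided linear recurrence in $s$. Hence $A_i(z)=\sum_{s\geq0}A_{i,s}z^s$ acts as a rational function. Let $\Sigma_i(M)$ consist of its poles and their inverses. By (2.5), the polar coefficients of $A_i(z)$ at $z=b^{-1}$ are generalized eigenvectors of $\operatorname{ad}H^\vee_{j,r}$ with eigenvalue $\delta_{ij}(b^r-b^{-r})$. They therefore map $M_\gamma$ to $M_{\gamma\mathbf A_{i,b}}$. By (2.6) with $r=0$, the series $(1-z^2)\grave\Theta_i(z)$ is rational on $M$, with poles in $\Sigma_i(M)$.

If $A_i(z)$ has at most a simple pole at $\varepsilon\in\{\pm1\}$, we put
$$\Gamma_i^\varepsilon=\lim_{z\to\varepsilon}(1-\varepsilon z)A_i(z)\in\operatorname{End}M .$$
This operator commutes with $\mathcal H$, again by (2.5).

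## 3. A triangular factor of the $K$-matrix

### 3.1. The quasi $K$-matrix

Let $\nabla=(\sigma^\imath\otimes\sigma)\circ\Delta\circ\sigma^\imath$. By [BW, KY, AV], there is a unique element $\Xi=\sum_\mu\Xi_\mu$, with $\Xi_\mu\in\mathbf U^\imath\otimes\mathbf U^+_\mu$ and constant term $1$, such that
$$\Delta(b)\,\Xi=\Xi\,\nabla(b)\qquad(b\in\mathbf U^\imath).\tag{3.1}$$
In view of (2.1), condition (3.1) is equivalent to
$$\partial_i\Xi=-\kappa_i(B_i\otimes1-1\otimes E_i)\,\Xi,\qquad\partial'_i\Xi=-\kappa_i\,\Xi\,(B_i\otimes1-1\otimes E_i).\tag{3.2}$$
Let $\Xi_i$ and $\mathsf R_i$ be the parts of $\Xi$ and $\mathsf R$ with second leg in $\mathbb C[[E_i]]$. Then $\Xi_i=\Delta(\Upsilon_i)\mathsf R_i(\Upsilon_i^{-1}\otimes1)$, and (3.2) gives
$$\Xi_i=1-\kappa_iB_i\otimes E_i+\frac{\kappa_i^2B_i^2+\kappa_i}{1+q_i^2}\otimes E_i^2+\cdots.\tag{3.3}$$
Abbreviate $\mathbb T_w=\mathbf T_w\otimes T_w$. The next lemma is a form of the compatibility of the two braid group actions (compare [CLPRW]).

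**Lemma 3.1.** *For $i\in\mathbb I$ and $b\in\mathbf U^\imath$ we have:*

1. $\Xi_i^{-1}\Delta(b)\,\Xi_i=\mathbb T_i^{-1}\Delta(\mathbf T_ib)$;
2. $\mathbb T_i(\Xi_i^{-1}\Xi)=\Xi\,\Xi_i^{-1}$.

*Proof.* By [Lus, 37.3.2], $\Delta(T_i^{-1}x)\mathsf R_i=\mathsf R_i\,(T_i^{-1}\otimes T_i^{-1})\Delta(x)$. Using (2.4) twice, we get
$$\Delta(\mathbf T_i^{-1}b)\,\Xi_i=\Delta(\Upsilon_i)\,\mathsf R_i\cdot(T_i^{-1}\otimes T_i^{-1})\Delta(b)\cdot(\Upsilon_i^{-1}\otimes1)=\Xi_i\cdot\mathbb T_i^{-1}\Delta(b).$$
This is (1). The anti-involution $\sigma^\imath\otimes\sigma$ fixes $\Xi_i$ and turns (1) into
$$\mathbb T_i\nabla(b)\cdot\Xi_i=\Xi_i\,\nabla(\mathbf T_ib).$$

Put $\Xi'=\Xi_i^{-1}\Xi$. By (3.2), $\partial_i\Xi'=0$, so the second leg of $\mathbb T_i(\Xi')$ lies in $\mathbf U^+$. By (3.1) and (1), $\mathbb T_i^{-1}\Delta(\mathbf T_ib)\cdot\Xi'=\Xi'\,\nabla(b)$. Apply $\mathbb T_i$ and multiply by $\Xi_i$ on the right. The result says that $\mathbb T_i(\Xi')\,\Xi_i$ satisfies (3.1), so it equals $\Xi$. $\square$

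### 3.2. Product formula

Define
$$\Xi_{[k]}=\Xi_{j_1}\cdot\mathbb T_{j_1}^{-1}(\Xi_{j_2})\cdots\mathbb T_{j_1}^{-1}\cdots\mathbb T_{j_{k-1}}^{-1}(\Xi_{j_k}),\qquad\Xi^>=\lim_{k\to\infty}\Xi_{[k]} .$$
By (U1), the limit exists in each degree and its second leg lies in $\mathbf U^>$.

**Proposition 3.2.** *The second leg of $\Xi-\Xi^>$ lies in $\mathfrak L$.*

*Proof.* Let $m\le k$. Applying Lemma 3.1(2) $m$ times gives
$$\mathbb T_{j_m}\cdots\mathbb T_{j_1}(\Xi_{[k]}^{-1}\Xi)=\big(\Xi_{j_{m+1}}\,\mathbb T_{j_{m+1}}^{-1}(\Xi_{j_{m+2}})\cdots\big)^{-1}\;\Xi\;\big(\cdots\mathbb T_{j_m}(\Xi_{j_{m-1}})\,\Xi_{j_m}\big)^{-1},$$
where the two brackets have $k-m$ and $m$ factors. The word $j_1\cdots j_k$ is reduced, so every factor has second leg in $\mathbf U^+$. Letting $k\to\infty$, we see that the second leg of $(\Xi^>)^{-1}\Xi$ lies in $\mathbf U^\le$. $\square$

The identification of root vectors in (U1) uses only the braid relations and the rule $T_w(E_i)=E_j$ for $w\alpha_i=\alpha_j$. It therefore applies to $\mathbf U^\imath$ as well. So, by (3.3), the parts of $\Xi^>$ of weights $\alpha_i$ and $2\alpha_i$ are
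$$-\kappa_i\sum_{r\ge0}A_{i,r}\otimes x^+_{i,r}\qquad\text{and}\qquad\kappa_i^2\sum_{0\le r\le s}\frac{\langle\mathsf x^r\mathsf y^s\rangle_i}{1+\delta_{rs}q_i^2}\otimes x^+_{i,r}x^+_{i,s}.\tag{3.4}$$

### 3.3. Coproduct formulae

Let $\varsigma\colon\langle F_i\rangle\to\mathbf U$ be the homomorphism $F_i\mapsto-K_i^{-1}E_i$. For $x\in\mathbf U^+_\nu$ we have $\varsigma\omega(x)=q^{(\nu,\nu)/2}K_{-\nu}x$.

**Lemma 3.3.** *We have $(\Delta\otimes\mathrm{id})(\Xi)=\mathsf R_{23}YZ_{23}$, where*
$$Y=\sum_\mu(\Xi_\mu)_{13}\,(1\otimes K_{-\mu}\otimes1),\qquad Z=(\varsigma\otimes\mathrm{id})(\mathsf R).$$

*Proof.* Fix $i$. Write $B$ for $B_i$ in the first leg, $E,F,K$ for the generators in the second leg, and $e$ for $E_i$ in the third. Then
$$\partial_iY=-\kappa_i(BK^{-1}-K^{-2}e)Y,\qquad\partial_iZ=\kappa_iK^{-1}EZ.$$
Conjugation of the third leg by $K_i$ sends $\mathsf R$ to $K^{-1}\mathsf RK$, and sends $Y$ to an element $Y'$ with $Y'E=EY$. So (2.1) and (2.2) give
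$$\begin{aligned}\partial_i(\mathsf RYZ)&=-\kappa_i\big((F+BK^{-1})\mathsf R-K^{-1}\mathsf R(E+K^{-1}e)\big)YZ\\&=-\kappa_i\big(F+BK^{-1}-K^{-1}E-e\big)\mathsf RYZ.\end{aligned}$$
By (3.2), this recursion characterizes $(\Delta\otimes\mathrm{id})(\Xi)$. $\square$

Part (1) of the next proposition is due to [Pr, LP1] in classical types and to Lu and Pan [LuP] in general. We give a proof in our normalization, in the spirit of [LuP].

**Proposition 3.4.**

1. *Modulo terms whose second leg has positive weight,*
$$\Delta(\grave\Theta_i(z))\equiv\grave\Theta_i(z)\otimes\phi_i^-(z^{-1})\phi_i^+(z).$$
2. *Let $D_{i,r}=H^\vee_{i,r}\otimes1+1\otimes(h^\vee_{i,r}-h^\vee_{i,-r})$ and $N_{i,r}=\Delta(H^\vee_{i,r})-D_{i,r}$. Then $N_{i,r}$ lies in $\mathbf U^\imath\otimes\mathbf N$, its second leg has positive weight, and*
$$[D_{i,r},\Xi^>]=-N_{i,r}\,\Xi^>.\tag{3.5}$$

*Proof.* For $x\in\mathbf U^+$, let $\Pi(x)\in\mathbf U^\imath$ be the pairing of the second leg of $\Xi$ with $x$. By Proposition 3.2, (3.4), (U1) and (U2),
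$$\Pi(x^+_{i,r})=-q_iA_{i,r},\qquad\Pi(x^+_{i,r}x^+_{i,s})=q_i^2\langle\mathsf x^r\mathsf y^s\rangle_i\qquad(0\le r\le s).$$
The monomials with $r\le s$ span $\mathbb C[\mathsf x,\mathsf y]$ modulo the relations of §2.4. Hence the second formula holds for all $r,s\ge0$.

On the other hand, (3.2) gives $\Pi(xE_i)=-q_i\Pi(x)B_i+q_i^2\kappa_i^{-1}\Pi(\partial_i'x)$. By (2.1), $\sum_{r\ge0}\partial_i'(x^+_{i,r})z^r=\psi_i(z)$. Comparing the two expressions for $\Pi(x^+_{i,r}E_i)$, we obtain
$$\Pi(\psi_i(z))=\kappa_iP_i(z).$$

Now pair the third leg in Lemma 3.3 with $\psi_i(z)$. A term $x_1\otimes x_2\otimes x_3$ of $(\mathsf r\otimes\mathrm{id})\mathsf r(\psi_i(z))$ contributes
$$\Pi(x_2)\otimes\omega(x_1)K_{-\deg x_2}\,\varsigma\omega(x_3).$$
By (U4), its second leg has positive weight, except for the term $\psi_i(z)^{\otimes3}$. That term contributes $\kappa_iP_i(z)\otimes\phi_i^-(z^{-1})\phi_i^+(z)$. This proves (1). Taking logarithms shows that the second leg of $N_{i,r}$ has positive weight.

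Iterating Lemma 3.1(1), and using that $H^\vee_{i,r}$ and $D_{i,r}$ are fixed by $\mathbf T_\xi$ and $\mathbb T_\xi$ respectively, we get
$$\Xi_{[nL]}^{-1}\,\Delta(H^\vee_{i,r})\,\Xi_{[nL]}=D_{i,r}+\mathbb T_\xi^{-n}(N_{i,r}).$$
The automorphism $T_\xi^{-1}$ raises the degree of an element of positive weight by a positive multiple of $\delta$. So the last term tends to zero as $n\to\infty$, which proves (3.5). Finally, (3.5) shows that $N_{i,r}=-[D_{i,r},\Xi^>](\Xi^>)^{-1}$ has second leg in $\mathbf N$. $\square$

## 4. Bethe vectors and matrix product states

### 4.1. Bethe roots

Let $S=\{1,\dots,n\}$ with $n\geq1$, and attach to each $j\in S$ a colour $c_j\in\mathbb I_0$ and a variable $u_j$. Put
$$g_{jk}=\frac{q_{c_jc_k}u_j-u_k}{u_j-q_{c_jc_k}u_k}=g_{kj}^{-1}.$$
Let $\mathfrak X$ be the $\mathbb C(\mathbf u)$-algebra with generators $x_j$ $(j\in S)$ and relations $x_j^2=0$ and $x_jx_k=g_{jk}x_kx_j$. The increasing products $x_I$ $(I\subset S)$ form a basis. For $Y=\sum_IY_Ix_I$ we write $[Y]_I=Y_Ix_I$. There is a homomorphism
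$$\operatorname{ev}\colon\mathbf N\to\mathfrak X,\qquad x^+_{i,r}\mapsto\sum_{c_j=i}u_j^r\,x_j .$$
Indeed, after rescaling each $x_I$, its components are those of the standard homomorphism to the shuffle algebra [En]. We apply $\operatorname{ev}$ to infinite sums degree by degree. All the series we obtain will be expansions of rational functions.

A point $\mathbf u\in(\mathbb C^\times)^S$ is *non-degenerate* if variables of the same colour have distinct values, and $u_j\ne q_{c_jc_k}u_k$ whenever $q_{c_jc_k}\neq1$. The structure constants of $\mathfrak X$ are regular at such a point.

A family of scalars $\lambda_j$ defines an automorphism $\lambda\colon x_j\mapsto\lambda_jx_j$ of $\mathfrak X$. The *Bethe equations* are
$$\lambda_j=\prod_{k\ne j}g_{jk}\qquad(j\in S).\tag{4.1}$$

**Lemma 4.1.** *Specialize $\mathfrak X$ at a non-degenerate point and assume (4.1). If $J$ and $Y$ are square matrices over $\mathfrak X$ and $J$ is invertible, then*
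$$\operatorname{Tr}\,[JY\lambda(J)^{-1}]_S=\operatorname{Tr}\,[Y]_S .$$

*Proof.* By (4.1), $x_I\,\lambda(x_{I'})=x_{I'}x_I$ whenever $S=I\sqcup I'$. Hence $\operatorname{Tr}[Y_1\lambda(Y_2)]_S=\operatorname{Tr}[Y_2Y_1]_S$ for all $Y_1,Y_2$. $\square$

### 4.2. Bethe vectors

Let $W$ be a $\mathbf U$-module and $v_0\in W$ a highest $\ell$-weight vector. Thus $x^+_{i,r}v_0=0$, and $\phi_i^\pm(z)$ act on $v_0$ by the two expansions of a rational function $\lambda_i(z)$. Let $\lambda$ denote the substitution
$$x^+_{i,r}\mapsto\sum_{s\geq0}\lambda_{i,s}\,x^+_{i,r+s},\qquad\text{where }\ \lambda_i(u^{-1})=\sum_{s\geq0}\lambda_{i,s}u^s .$$
Under $\operatorname{ev}$ it becomes the automorphism of §4.1 with $\lambda_j=\lambda_{c_j}(u_j^{-1})$. With these values, (4.1) are the usual Bethe equations of the periodic chain $W$.

The *Bethe vector* $\mathbb B(\mathbf u)\in W$ is defined by
$$\mathbb B=\mathsf R^>(v_0\otimes1),\qquad[\operatorname{ev}\mathbb B]_S=\mathbb B(\mathbf u)\,x_S .$$
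Up to normalization, this is the weight function of [EKP], which in type $\mathsf A$ is the vector of the nested Bethe ansatz (see [FKPR]).

Let $\Sigma_i(W)$ be the set of poles of $\sum_{r\geq0}x^-_{i,-r}u^r$ on $W$. It contains the poles of $\lambda_i(u^{-1})$. We claim that $\operatorname{ev}\mathsf R^>$ acts on $W$ by a rational function, which is regular at non-degenerate points with all $u_j\notin\Sigma_{c_j}(W)$.

Indeed, $\Delta(h^\vee_{i,r})\mathsf R^>=\mathsf R^>\Delta^D(h^\vee_{i,r})$ is an equation of the form (3.5). It expresses
$$\Big(\operatorname{ad}h^\vee_{i,r}+\sum_{j\in I,\,c_j=i}u_j^r\Big)(\operatorname{ev}\mathsf R^>)_I$$
through the coefficients indexed by proper subsets of $I$. On the algebra generated by the $x^-_{k,s}$, the joint eigenvalues of these commuting operators have the form $\sum u_j^r-\sum b^r$, with all $b\in\Sigma_i(W)$. At the points in question, and for $I\neq\emptyset$, they cannot vanish for all $i$ and $r$. So some linear combination of the operators is invertible, and the claim follows by induction on $|I|$.

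The next proposition justifies the terminology in all types. It is not used in the proof of Theorem 5.1. Let $\mathcal R=\mathsf R\varkappa^{-1}$, where $\varkappa$ acts on vectors of weights $(\mu,\nu)$ by $q^{(\mu,\nu)}$. Let $t_X(z)=\operatorname{Tr}_{X(z)}\mathcal R\in\operatorname{End}(W)[[z]]$, where $X(z)$ is the spectral shift of $X$. By (U3),
$$\mathcal R(v_0\otimes1)=\mathbb B\,\mathsf D,\qquad \mathsf D=K_{-\operatorname{wt}v_0}\exp\Big(-\sum_{i,r>0}\kappa_ih_{i,-r}(v_0)\,h^\vee_{i,r}\Big),$$
and conjugation by $\mathsf D$ induces $\lambda$.

**Proposition 4.2.** *Let $\mathbf u$ be a non-degenerate solution of (4.1) with all $u_j\notin\Sigma_{c_j}(W)$. Then*
$$t_X(z)\,\mathbb B(\mathbf u)=\operatorname{Tr}_{X(z)}\Big(\mathsf D\prod_j\phi^-_{c_j}(u_j^{-1})\Big)\,\mathbb B(\mathbf u).$$

*Proof.* Apply $\mathcal R_{12}\mathcal R_{13}=(\mathrm{id}\otimes\Delta)(\mathcal R)$ to $v_0$ and pass to $\Delta^D$. This gives
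$$\mathcal R_{12}\mathbb B_{13}=\mathsf R^>_{23}\,Y\,\lambda(\mathsf R^>_{23})^{-1},\qquad Y=(\mathrm{id}\otimes\Delta^D)(\mathbb B)\,\mathsf D_2 .$$
Let the second leg act on $X(z)$, over the field $\mathbb C((z))$, and apply $\operatorname{ev}$ to the third leg. All factors other than $Y$ are regular at $\mathbf u$, so $Y$ is regular too. By Lemma 4.1, $t_X(z)\mathbb B(\mathbf u)x_S=\operatorname{Tr}_X[\operatorname{ev}Y]_S$. For weight reasons, only the second summand in (2.3) contributes to this trace. $\square$

The eigenvalue is thus obtained from $\chi_q(X)$ by a multiplicative substitution. On the simple $\ell$-roots of $X(z)$ it reads
$$\mathsf A_{i,b}\longmapsto\mathfrak a_i(b):=\lambda_i(b^{-1})\prod_{k\in S}\frac{q_{ic_k}u_k-b}{u_k-q_{ic_k}b}.\tag{4.2}$$
This is the Frenkel–Reshetikhin substitution.

### 4.3. Matrix product states

Let $M$ be a $\mathbf U^\imath$-module and $\Phi\colon M\otimes W\to M$ a homomorphism of $\mathbf U^\imath$-modules. For $v\in W$, write $\Phi(v)\in\operatorname{End}M$ for the map $m\mapsto\Phi(m\otimes v)$. Put $\Phi_0=\Phi(v_0)$.

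Homomorphisms $\Phi^1,\dots,\Phi^d$ for modules $W_1,\dots,W_d$ compose to a homomorphism for $W_1\otimes\dots\otimes W_d$. Its trace is the matrix product state
$$v_1\otimes\dots\otimes v_d\mapsto\operatorname{Tr}_M\big(\Phi^d(v_d)\cdots\Phi^1(v_1)\big).$$

Such homomorphisms exist for every $M$ (compare [AV]). Let $V$ be a simple $\mathbf U$-module, and let $\vartheta$ act on weight $\mu$ by $q^{-(\mu,\mu)/2}$. By (3.1), the $K$-matrix $\vartheta\Xi^{-1}$ is an intertwiner $M\otimes V(z)\to M\otimes\omega^*(V(z))$ over $\mathbb C((z))$. Its entry between the highest vectors of $V$ is $1+O(z)$. The intertwining equations are linear over $\mathbb C(z)$, so they have a rational solution for which this entry is invertible.

Specializing at a generic $z=a$ and taking the right dual gives a homomorphism $\Phi$ for $W=V(a)\otimes{}^*\big(\omega^*(V(a))\big)$, with $\Phi_0$ invertible. In this case $\lambda_i(z)=\mu_i(z)/\mu_i(z^{-1})$, where $(\mu_i)$ is the highest $\ell$-weight of $V(a)$.

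### 4.4. Off-shell overlaps

From now on, let $J=\operatorname{ev}(\Xi^>)$, with first leg acting on $M$.

**Theorem 4.3.** *For every $\Phi$ we have $\Phi(\operatorname{ev}\mathbb B)=J\,\Phi_0\,\lambda(J)^{-1}$.*

*Proof.* Let the third leg in Lemma 3.3 act on the module $\mathbf U^+/\mathfrak L\cong\mathbf U^>$, and apply both sides to $m\otimes v_0\otimes1$. By Proposition 3.2, we may replace $\Xi$ by $\Xi^>$ whenever it acts on $1$.

By (U3), $Z$ fixes $v_0\otimes1$, because its factors $Z^0$ and $Z^<$ fix $1$, while the first leg of $Z^>-1$ kills $v_0$. Next, $Y$ produces $\Xi^>$, with each $x^+_{i,r}$ rescaled by the eigenvalue of $K_i^{-1}$ on $v_0$. The first leg of $\mathsf R^<-1$ has positive weight, so it kills $v_0$. The element $h^\vee_{i,r}$ acts on $\mathbf U^+/\mathfrak L$ as $\operatorname{ad}h^\vee_{i,r}$ acts on $\mathbf U^>$. Hence $\mathsf R^0$, together with the rescaling, acts as $\lambda$. Altogether,
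$$(\Delta\otimes\mathrm{id})(\Xi^>)(m\otimes v_0\otimes1)=\mathsf R^>_{23}\,\lambda(\Xi^>)_{13}\,(m\otimes v_0\otimes1).$$
Applying the homomorphism $\Phi$ gives $\Xi^>\Phi_0=\Phi(\mathbb B)\,\lambda(\Xi^>)$. $\square$

## 5. The overlap formula

Call a non-degenerate point $\mathbf u$ *admissible* if, for every $j$, we have $u_j\notin\Sigma_{c_j}(W)$ and one of the following holds:

- $u_j\notin\Sigma_{c_j}(M)$;
- $u_j=\pm1$, and $A_{c_j}(z)$ has at most a simple pole at $u_j$.

By Proposition 3.4(1),
$$\grave\Theta_i(z)\,\Phi_0=\lambda_i(z)\lambda_i(z^{-1})\,\Phi_0\,\grave\Theta_i(z).\tag{5.1}$$
We assume that $\lambda_i(z)\lambda_i(z^{-1})=1$ for all $i$, as in the examples of §4.3. Then $\Phi_0$ commutes with $\mathcal H$. The other case is covered by Remark 5.5.

The *Gaudin matrix* is
$$G_{jk}=u_k\frac{\partial}{\partial u_k}\log\Big(\lambda_{c_j}(u_j^{-1})\prod_{l\ne j}g_{lj}\Big).$$
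We say that $\mathbf u$ is *symmetric* if the set of roots of each colour is stable under inversion. Inversion then induces an involution of $S$, which commutes with $G$. Let $G^+$ be the restriction of $G$ to the vectors of $\mathbb C^S$ fixed by this involution.

The following is our main result. It is proved in §§5.1–5.3.

**Theorem 5.1.** *Let $\Phi\colon M\otimes W\to M$ be a homomorphism of $\mathbf U^\imath$-modules, and let $\mathbf u$ be an admissible solution of the Bethe equations.*

1. *If $\mathbf u$ is not symmetric, then $\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u))=0$.*
2. *Let $\mathbf u=(z_1,z_1^{-1},\dots,z_m,z_m^{-1},\varepsilon_1,\dots,\varepsilon_l)$, where $z_p^{\pm1}$ have colour $i_p$, and $\varepsilon_a\in\{\pm1\}$ has colour $k_a$. Then*
$$\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u))=\Big(\sum_\gamma\operatorname{Tr}_{M_\gamma}\big(\Gamma_{k_1}^{\varepsilon_1}\cdots\Gamma_{k_l}^{\varepsilon_l}\Phi_0\big)\prod_{p=1}^m\gamma_{i_p}(z_p)\Big)\prod_{a=1}^l(-\kappa_{k_a})\prod_{p=1}^m\frac{\kappa_{i_p}(1-z_p^2)}{1-q_{i_p}^2z_p^2}\;\det G^+ .$$

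### 5.1. Auxiliary formulae

**Lemma 5.2.** *Let $j<k$ have the same colour $i$, and put $z=u_j$, $w=u_k$. Then $J_{\{j\}}=-\kappa_iA_i(z)$ and*
$$J_{\{j,k\}}=\kappa_i^2A_i(z)\Big(A_i(w)+\frac{(q_i^2-1)z}{w-q_i^2z}A_i(z)\Big)+\kappa_i\,\frac{w-z}{w-q_i^2z}\cdot\frac{\grave\Theta_i(z)}{1-zw}.$$

*Proof.* The first formula is read off from (3.4). The same equation gives $J_{\{j,k\}}=\kappa_i^2\langle f_1\rangle_i$, where
$$f_1=\sum_{0\le r\le s}\frac{z^rw^s+g_{kj}w^rz^s}{1+\delta_{rs}q_i^2}\,\mathsf x^r\mathsf y^s=\frac{w-z}{w-q_i^2z}\cdot\frac{1-q_i^2\mathsf y^2zw}{(1-\mathsf{xy}zw)(1-\mathsf yz)(1-\mathsf yw)}.$$
Put $\rho=\frac{(q_i^2-1)z}{w-q_i^2z}$ and $f_2=\frac1{1-\mathsf xz}\big(\frac1{1-\mathsf yw}+\frac\rho{1-\mathsf yz}\big)$. Then
$$f_2-f_1=\frac{z(w-z)}{w-q_i^2z}\cdot\frac{\mathsf x-q_i^2\mathsf y}{(1-\mathsf xz)(1-\mathsf yz)(1-\mathsf{xy}zw)}.$$
This is $\mathsf x-q_i^2\mathsf y$ times a symmetric series. By §2.4,
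$$\langle f_1\rangle_i=\langle f_2\rangle_i=A_i(z)\big(A_i(w)+\rho A_i(z)\big)+P_i(z)\Big(\frac1{1-zw}+\frac\rho{1-z^2}\Big).$$
The last bracket equals $\frac{(w-z)(1-q_i^2z^2)}{(w-q_i^2z)(1-zw)(1-z^2)}$, which gives the result. $\square$

### 5.2. The poles of $J$

Fix an admissible point $\mathbf u^0$, not necessarily symmetric. Divide $S$ into *blocks*: the pairs $\{j<k\}$ with $c_j=c_k$ and $u^0_ju^0_k=1$, and the remaining singletons. For a block $p$ of colour $i$, put $\epsilon_p=1-\prod_{j\in p}u_j/u_j^0$ and
$$C_p=\begin{cases}\kappa_i\dfrac{u_k-u_j}{u_k-q_i^2u_j}\,\grave\Theta_i(u_j)&\text{if }p=\{j<k\},\\[2mm]-\kappa_i\Gamma_i^\varepsilon&\text{if }p=\{j\},\ u_j^0=\varepsilon\in\{\pm1\},\\[1mm]0&\text{if }p=\{j\},\ u^0_j\ne\pm1.\end{cases}$$
Each $C_p$ is regular near $\mathbf u^0$ and commutes with $\mathcal H$.

**Proposition 5.3.** *The coefficients of $J$ are rational. Near $\mathbf u^0$, their poles lie on the divisors $\epsilon_p=0$. For each block $p$,*
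$$J=J^{(p)}\big(1+\epsilon_p^{-1}C_px_p\big),\tag{5.2}$$
*where $J^{(p)}$ has no pole along the divisor $\epsilon_p=0$.*

*Proof.* Let $E$ be the image of $\mathbf U^\imath$ in $\operatorname{End}M$. Under $\operatorname{ev}$, the map $\operatorname{ad}D_{i,r}$ becomes the derivation $\mathcal D_{i,r}$ of $E\otimes\mathfrak X$ which acts on $Ex_I$ by
$$\operatorname{ad}H^\vee_{i,r}+\sum_{j\in I,\ c_j=i}(u_j^r-u_j^{-r}).$$
Equation (3.5) becomes $\mathcal D_{i,r}(J)=-\operatorname{ev}(N_{i,r})J$. The element $\operatorname{ev}(N_{i,r})$ has no constant term, and it is regular near $\mathbf u^0$ because $N_{i,r}$ is a finite sum.

Call a nonempty set $I$ *resonant* at $\mathbf u$ if the commuting operators $\mathcal D_{i,r}$ on $Ex_I$ have a common zero eigenvalue. If $I$ is not resonant, some linear combination of them is invertible at $\mathbf u$. Then $J_I$ is expressed through the $J_{I'}$ with $I'\subsetneq I$ by a formula which is rational, and regular at $\mathbf u$.

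Suppose that $I$ is resonant at a point $\mathbf u$ near $\mathbf u^0$. The algebra $E$ is generated by the polar coefficients described in §2.5. So for each $i$ there is a finite multiset of elements $b\in\Sigma_i(M)$ such that
$$\sum_{j\in I,\ c_j=i}(u_j^r-u_j^{-r})+\sum_b(b^r-b^{-r})=0\qquad\text{for all }r\geq1.$$
The set $\Sigma_i(M)$ is stable under inversion and contains no $u_j\neq\pm1$ of colour $i$. By linear independence of characters, each $u_j\ne\pm1$ with $j\in I$ has a partner $u_k=u_j^{-1}$ of the same colour, with $k\in I$. Hence $I$ is a union of blocks $p$ with $\epsilon_p(\mathbf u)=0$. The first two assertions follow by induction on $|I|$.

Now put $J^{(p)}=J(1-\epsilon_p^{-1}C_px_p)$. Then
$$\mathcal D_{i,r}(J^{(p)})=-\operatorname{ev}(N_{i,r})J^{(p)}-J^{(p)}\,\mathcal D_{i,r}(\epsilon_p^{-1}C_px_p).$$
The last factor is regular, because $C_p$ commutes with $\mathcal H$, and $\epsilon_p$ divides $\sum_{j\in p}(u_j^r-u_j^{-r})$ whenever $C_p\neq0$. At a generic point of the divisor $\epsilon_p=0$, no set other than $p$ is resonant. The coefficient $J^{(p)}_p=J_p-\epsilon_p^{-1}C_p$ is regular there by Lemma 5.2. Induction on $|I|$ shows that all the other coefficients are regular too. $\square$

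Restrict to the slice $u_j=u_j^0e^{t_p}$ $(j\in p)$, which has one coordinate $t_p$ for each block. On it, $\epsilon_p=1-e^{|p|t_p}$. We may replace $C_p$ in (5.2) by its value at $\mathbf u^0$, and do so from now on.

Since $x_p^2=0$, equation (5.2) gives $J^{(p)}x_p=Jx_p$. Therefore $\epsilon_pJ=JC_px_p$ on $t_p=0$. The function $\epsilon_p\epsilon_{p'}[J]_{p\cup p'}$ is holomorphic at $t=0$. Evaluating it there in the two possible orders shows that $C_px_p$ and $C_{p'}x_{p'}$ commute at $t=0$. Equivalently,
$$C_{p'}C_p=g_{pp'}(0)\,C_pC_{p'},\qquad\text{where }\ g_{pp'}=\prod_{j\in p,\ k\in p'}g_{jk}.\tag{5.3}$$

### 5.3. Induction on the number of blocks

Following Korepin [Ko], we now treat $\Phi_0$ and the $\lambda_j$ as free data. Let $\mathcal Q$ be a set of blocks, with union $S'$. A *datum* on $\mathcal Q$ consists of an operator $Y\in\operatorname{End}M$ and germs of holomorphic functions $\lambda_j(t_p)$, for $j\in p\in\mathcal Q$, such that
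$$\lambda_j(0)=\prod_{k\in S'\setminus\{j\}}g_{jk}(0),\qquad C_pY=\lambda_p(0)\,YC_p,\tag{5.4}$$
where $\lambda_p=\prod_{j\in p}\lambda_j$. Put
$$X_p=\frac{\lambda_p'(0)}{\lambda_p(0)},\qquad\varphi_{pp'}=\frac{\partial\log g_{pp'}}{\partial t_{p'}}(0)=\varphi_{p'p}.$$
Let $\mathcal G_{\mathcal Q}(X)$ be the $\mathcal Q\times\mathcal Q$ matrix with off-diagonal entries $-\varphi_{pp'}$ and diagonal entries $X_p+\sum_{p'\in\mathcal Q\setminus\{p\}}\varphi_{pp'}$.

**Proposition 5.4.** *For every datum, $F=[JY\lambda(J)^{-1}]_{S'}$ is holomorphic at $t=0$, and*
$$\operatorname{Tr}F(0)=\det\mathcal G_{\mathcal Q}(X)\cdot\operatorname{Tr}\Big(\Big(\prod_{p\in\mathcal Q}\frac{C_px_p}{|p|}\Big)Y\Big).\tag{5.5}$$

*Proof.* The claim is trivial for $\mathcal Q=\emptyset$. Assume that $\mathcal Q\ne\emptyset$ and argue by induction on $|\mathcal Q|$.

*Regularity.* Let $p\in\mathcal Q$. By (5.2) and (5.4),
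$$JY\lambda(J)^{-1}=J^{(p)}\Big(Y+\frac{1-\lambda_p(t_p)/\lambda_p(0)}{\epsilon_p}\,C_pYx_p\Big)\lambda(J^{(p)})^{-1}.\tag{5.6}$$
The fraction is regular at $t_p=0$, with value $X_p/|p|$. So $F$ has no polar divisor through the origin, and is holomorphic there. Moreover, (5.6) shows that $F(0)$ depends on the germs $\lambda_j$, $j\in p$, only through $X_p$, and that the dependence is affine. For fixed $Y$, both sides of (5.5) are therefore polynomials in the $X_p$.

*Derivatives.* By (5.6), the coefficient of $X_p$ in $F|_{t_p=0}$ is
$$|p|^{-1}\big[J\,C_pYx_p\,\lambda(J)^{-1}\big]_{S'}=|p|^{-1}\big[J\,C_pY\,\tilde\lambda(J)^{-1}\big]_{S'\setminus p}\;x_p,\qquad\tilde\lambda_k=\lambda_k\prod_{j\in p}g_{jk}\Big|_{t_p=0}.$$
By (5.3), the pair $(C_pY,\tilde\lambda)$ is a datum on $\mathcal Q\setminus\{p\}$. Its parameters are $\tilde X_{p'}=X_{p'}+\varphi_{pp'}$. The matrix $\mathcal G_{\mathcal Q\setminus\{p\}}(\tilde X)$ is obtained from $\mathcal G_{\mathcal Q}(X)$ by deleting row and column $p$. Its determinant is thus $\partial\det\mathcal G_{\mathcal Q}(X)/\partial X_p$. By induction, the two sides of (5.5) have the same partial derivatives.

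*The value at $X=0$.* The rows of $\mathcal G_{\mathcal Q}(0)$ sum to zero, so the right side vanishes. To compute the left side, take all $\lambda_j$ constant and restrict to the line on which all $t_p$ are equal. The $g_{jk}$ are constant on this line, so the Bethe equations for $S'$ hold along it. At its points near the origin, other than the origin itself, $J$ is regular. There Lemma 4.1 gives $\operatorname{Tr}F=\operatorname{Tr}[Y]_{S'}=0$. By continuity, $\operatorname{Tr}F(0)=0$. $\square$

*Proof of Theorem 5.1.* Let $\mathbf u^0$ be the given solution and $\mathcal Q$ the set of all its blocks. Take $Y=\Phi_0$ and $\lambda_j=\lambda_{c_j}(u_j^{-1})$.

We check that this is a datum. The first condition in (5.4) is the system of Bethe equations. For a pair, the second condition follows from (5.1). For a singleton $\{j\}$ of colour $i$, Theorem 4.3 gives
$$\Phi(\mathbb B(u_j))=-\kappa_i\big(A_i(u_j)\Phi_0-\lambda_j\Phi_0A_i(u_j)\big).\tag{5.7}$$
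The left side is regular at $u_j^0$, and the second condition says that the residue of the right side vanishes.

By Theorem 4.3, the left side of (5.5) equals $\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u^0))\,x_S$. If $\mathbf u^0$ is not symmetric, then some $C_p$ is zero. This proves (1).

If $\mathbf u^0$ is symmetric, the blocks are the orbits of the involution of $S$. The $(p,p')$ entry of $\mathcal G_{\mathcal Q}(X)$ is $\sum_{j\in p,\,k\in p'}G_{jk}$. Dividing row $p$ by $|p|$ gives the matrix of $G^+$ in the basis of indicator vectors of the blocks. Finally, $\mathcal H$ commutes with $\Phi_0$ and with the $\Gamma^\varepsilon_k$. So in the trace over $M_\gamma$ we may replace $\grave\Theta_{i_p}(z_p)$ by $\gamma_{i_p}(z_p)$. This proves (2). $\square$

**Remark 5.5.** The assumption $\lambda_i(z)\lambda_i(z^{-1})=1$ was used only in the last paragraph. If it fails, then (5.1) shows that $\Phi_0$ maps each $M_\gamma$ into a different generalized eigenspace. Since the $C_p$ preserve these spaces, (5.5) shows that all admissible on-shell overlaps vanish.

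## 6. Overlaps and boundary $q$-characters

### 6.1. Character formula

For simple $M$, we can eliminate the operator $\Phi_0$ from Theorem 5.1. The hypotheses on $W$ below hold for the chains built from the $K$-matrices of §4.3, provided that the spectral parameters are generic.

**Corollary 6.1.** *In Theorem 5.1(2), suppose that $l=0$ and $M$ is simple. Suppose also that $\lambda_i(\pm1)=1$ and $\Sigma_i(M)\cap\Sigma_i(W)=\emptyset$ for all $i$. Fix a monomial $\gamma^0$ of $\chi_q^\imath(M)$. Then $\chi^\imath_q(M)/\gamma^0$ is a polynomial in the $\mathbf A_{i,b}$, the operator $\Phi_0$ has a single eigenvalue $\alpha$ on $M_{\gamma^0}$, and*
$$\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u))=\alpha\cdot\frac{\chi_q^\imath(M)}{\gamma^0}\bigg|_{\mathbf A_{i,b}=\mathfrak a_i(b)}\cdot\prod_{p=1}^m\gamma^0_{i_p}(z_p)\frac{\kappa_{i_p}(1-z_p^2)}{1-q_{i_p}^2z_p^2}\cdot\det G^+ .$$
*Here $\mathfrak a_i$ is given by (4.2), and the coefficient of $\det G^+$ is evaluated as a single rational function of the $z_p$.*

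*Proof.* Let $b\in\Sigma_i(M)$. At $u_j=b^{-1}$, the left side of (5.7) is regular, and $\lambda_j$ is regular and nonzero. Let $a_k$ be the coefficient of the pole of order $k$ of $A_i$ at this point. Then (5.7) gives
$$a_k\Phi_0\in\Phi_0\Big(\lambda_i(b)\,a_k+\sum_{k'>k}\mathbb C\,a_{k'}\Big).$$
Hence $\ker\Phi_0$ is a submodule of $M$. If $\Phi_0=0$, both sides of the formula vanish. Otherwise $\Phi_0$ is invertible, and each $a_k$ is a generalized eigenvector of $a\mapsto\Phi_0a\Phi_0^{-1}$ with eigenvalue $\lambda_i(b)^{-1}=\lambda_i(b^{-1})$.

By Burnside's theorem, the polar coefficients generate $\operatorname{End}M$. So every ratio $\gamma/\gamma'$ of monomials of $M$ is a product of factors $\mathbf A_{i,b}$. The rule $\mathbf A_{i,b}\mapsto\lambda_i(b^{-1})$ respects the relations of §2.5. Conjugation by $\Phi_0$ therefore has a single eigenvalue on $\operatorname{Hom}(M_{\gamma'},M_\gamma)$, namely the image of $\gamma/\gamma'$ under this rule. It follows that, for $\gamma=\gamma^0\prod\mathbf A_{i,b}$, the only eigenvalue of $\Phi_0$ on $M_\gamma$ is $\alpha\prod\lambda_i(b^{-1})$.

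It remains to note that $\mathbf A_{i,b}(z)=\mathsf A_{i,b}(z)\mathsf A_{i,b}(z^{-1})$ implies
$$\lambda_i(b^{-1})\prod_p(\mathbf A_{i,b})_{i_p}(z_p)=\mathfrak a_i(b).\qquad\square$$

Thus the same substitution turns $q$-characters into eigenvalues and boundary $q$-characters into overlaps.

### 6.2. A refinement

When $l>0$, Theorem 5.1 involves the traces of products of the $\Gamma^\varepsilon_k$ on the spaces $M_\gamma$. This singles out the *refined characters*
$$\sum_\gamma\operatorname{Tr}_{M_\gamma}\big(\Gamma_{k_1}^{\varepsilon_1}\cdots\Gamma_{k_l}^{\varepsilon_l}\big)\,\gamma,$$
which reduce to $\chi_q^\imath(M)$ for $l=0$.

The operators $\Gamma_k^\varepsilon$ detect signs which $\mathcal H$ does not. For example, on the evaluation modules of [LP2] with $a=1$, we have $A_{1,s}=B_1$ for all $s$, so $\Gamma_1^{+1}=B_1$. This operator takes opposite values on Gelfand–Tsetlin patterns which differ in the sign of the entry $m_{1,2}$, whereas $\mathcal H$ takes equal values on them.

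### 6.3. Example: rank $2$

Let $\mathfrak g=\mathfrak{sl}_3$, and let $M$ be the classical evaluation module of dimension $2s+1$, with $s\in\mathbb Z_{\geq0}$ and $a=1$. By [LP2, §7],
$$\chi_q^\imath(M)=\gamma^0\Big(1+2\sum_{r=1}^s\prod_{k=1}^r\mathbf A_{2,q^{2k-1}}\Big),\qquad\gamma^0=\Big(1,\ \frac{(1-q^{2s+1}z)(1-q^{-2s-1}z)}{(1-qz)(1-q^{-1}z)}\Big).$$
Under the hypotheses of Corollary 6.1, for a chain of any length and with arbitrary modules at its sites, we obtain
$$\operatorname{Tr}_M\Phi(\mathbb B(\mathbf u))=\alpha\Big(1+2\sum_{r=1}^s\prod_{k=1}^r\mathfrak a_2(q^{2k-1})\Big)\prod_{i_p=2}\gamma_2^0(z_p)\prod_{p=1}^m\frac{(q-q^{-1})(1-z_p^2)}{1-q^2z_p^2}\;\det G^+ .$$
This is a trigonometric analogue of the $SU(3)$ one-point function formula of [LKM]. In higher rank, the tableau formula of [LP2] expresses the overlaps of evaluation modules as sums over semistandard Young tableaux in the same way.
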